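\documentclass{amsart}
\usepackage{amssymb,mathtools,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Agl}{A^{\mathrm{gl}}}
\newcommand{\Sp}{\mathscr{S}\!p}
\newcommand{\Spgl}{\Sp_{\mathrm{gl}}}
\newcommand{\Spc}{\mathscr{S}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\maps}{\mathrm{maps}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Ggl}{\Gamma_{\mathrm{gl}}}
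\newcommand{\K}{\mathbb{K}}
\newcommand{\Fr}{\mathfrak{F}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\tF}{\widetilde{\mathbf{F}}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\DeclareMathOperator*{\colim}{colim}

\title[Global Mackey functors via ordinary commutative monoids]
{Global spectral Mackey functors\\ via ordinary commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lenz's theorem that Hausmann's global spectra are
equivalent to spectral Mackey functors on the global effective Burnside
category. The proof works directly with symmetric spectra and Segal's
$\Gamma$-spaces. The same method recovers the description of ultra-commutative
monoids as space-valued Mackey functors.
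\end{abstract}
\maketitle

\section*{Introduction}
A \emph{global spectrum} in the sense of \cite{Sch18,Hau19} has a spectrum of
genuine fixed points for every finite group. These spectra are related by
restrictions along arbitrary homomorphisms and by transfers along injective
ones. Both kinds of maps, and all coherences between them, are indexed by the
\emph{global effective Burnside category} $\Agl$. Its objects are the finite
groupoids, and its morphisms are the spans $\Gg\leftarrow\Xx\to\Hh$ with faithful
right leg. Lenz \cite{Len22} showed that a global spectrum amounts to exactly
this structure, in analogy with the theorem of Guillou and May \cite{GM} for a
single group. The aim of this paper is to give a short proof of his result:

\begin{introthm}[Theorem~\ref{thm:main}]\label{thm:A}
The $\infty$-category $\Spgl$ of global spectra is equivalent to the
$\infty$-category $\Fun^\times(\Agl,\Sp)$ of finite product preserving functors
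from $\Agl$ to spectra.
\end{introthm}

To prove such a statement one has to produce coherent transfers between the
compact generators of $\Spgl$, and one has to compute the mapping spectra
between these generators. We do both with the functors
\[
(\Agl)^\op\xrightarrow{\ \Psi\ }\CMon\xrightarrow{\ \K\ }\Spgl ,
\]
where $\CMon$ is the $\infty$-category of ordinary, non-equivariant
$E_\infty$-monoids. The functor $\Psi$ is represented by the trivial groupoid,
and $\K$ is given by a strict formula on $\Gamma$-spaces. So neither requires us
to construct any coherences. We prove three things about them.
\begin{enumerate}
\item $\Psi$ is fully faithful, and $\Psi(\Gg)$ is the free commutative monoid on
$\Gg$. This is the classification of finite coverings.
\item The $G$-fixed point spectrum of $\K(Y)$ is the group completion of
$\maps(BG,Y)$. This is an induction on the order of $G$.
\item $\K\Psi(BG)$ corepresents $G$-fixed points. The main step is a count of
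orbits.
\end{enumerate}
Theorem~\ref{thm:A} follows formally from these. The only results about global
spectra that we quote are the existence of Hausmann's stable model structure and
the fact that isomorphisms on na\"ive homotopy groups are weak equivalences in it.

In \cite{Len22}, Theorem~\ref{thm:A} is deduced from the following unstable
statement. We do not need it, but our method reproves it with little extra work.

\begin{introthm}[Theorem~\ref{thm:ucom}]\label{thm:B}
The $\infty$-category of special global $\Gamma$-spaces, which models
ultra-commutative monoids for finite groups, is equivalent to
$\Fun^\times(\Agl,\Spc)$.
\end{introthm}

\subsection*{Relation to earlier work}
The closest proof is the original one in \cite{Len22}. From it, and from
\cite{GM}, we take the plan of a Morita argument whose generators come from
finite free $G$-sets. Statement (1) is also proved there, by means of a
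$2$-categorical unfurling construction and a comparison with bisets. The
homotopical input is imported there from the monograph \cite{Len20}, namely a
delooping theorem and a Barratt--Priddy--Quillen theorem for global
$\Gamma$-spaces. The passage to spectra also uses a t-structure on $\Spgl$. Our
proof of Theorem~\ref{thm:A} uses none of these. A second proof, due to Cnossen,
Lenz and Linskens \cite{CLL23,CLL24} and in part found concurrently by
P\"utzst\"uck, compares universal properties in parametrized higher category
theory. It is much longer, but it also treats $G$-global spectra, which we do not.

The individual techniques below are classical; what we contribute is a short
route through them. The functor $\K$ is a variant of constructions of Shimakawa
\cite{Shi} and Schwede \cite{Sch22}, and is related to the global Borel
construction of \cite{Put,Len25}. Proposition~\ref{prop:deloop} is a case of the
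Segal--Shimakawa delooping theorem \cite{Shi}. We prove it by isotropy
separation, much as representation spheres are treated in
\cite[Appendix~A]{CMNN}. Statement (3) is a stable form of
\cite[Theorem~4.2.22]{Len20}. Our proof uses the free monoid of Barratt and
Eccles \cite{BE} and a version of the complex of injective words \cite{Far}. The
idea of proving a Barratt--Priddy--Quillen theorem with a rank filtration is due
to Rognes \cite{Rog}, and Hausmann and Ostermayr \cite{HO} carried it out
globally for the sphere spectrum.

\subsection*{Outline}
Sections~\ref{sec:burnside}, \ref{sec:K} and \ref{sec:BPQ} prove (1), (2) and
(3), respectively. Section~\ref{sec:comparison} deduces Theorem~\ref{thm:A}, and
Section~\ref{sec:ucom} proves Theorem~\ref{thm:B}.

\subsection*{Conventions}
We identify groupoids with their nerves, and write $ET$ for the indiscrete
groupoid on a set $T$. We write $\Map$ for unbased simplicial mapping spaces,
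$\maps$ for mapping spaces in an $\infty$-category, and $\hom$ for mapping
spectra. Loop spaces and homotopy classes are formed after geometric
realization. An \emph{$H$-equivalence} is an $H$-map that is a weak equivalence
on $L$-fixed points for all subgroups $L\le H$.

\section{The global effective Burnside category}\label{sec:burnside}
In this section we identify $(\Agl)^\op$ with a full subcategory of $\CMon$.
Spans will play no role afterwards.

\subsection{A reminder on commutative monoids}
Let $\Gamma$ be the category of finite pointed sets. We put
$n^+=\{0,\dots,n\}$, and write $S^\circ$ for the complement of the basepoint in
$S$. A \emph{$\Gamma$-space} is a functor $Y$ from $\Gamma$ to Kan complexes with
$Y(0^+)=*$. It is \emph{special} if the Segal maps
$Y(S)\to\prod_{S^\circ}Y(1^+)$ are weak equivalences. The same conditions define
the semiadditive $\infty$-category $\CMon\subset\Fun(\Gamma,\Spc)$.

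Constructions on $\Gamma$-spaces that respect levelwise weak equivalences descend
to $\CMon$. Indeed, $\Fun(\Gamma,\Spc)$ is the localization of the category of
strict diagrams of simplicial sets \cite[Proposition~1.3.4.25]{HA}, and a diagram
$Y$ with $Y(0^+)\simeq *$ is naturally equivalent to the $\Gamma$-space
$\mathrm{Ex}^\infty(Y/Y(0^+))$.

A pointed simplicial set $X$ has \emph{finite type} if every $X_k$ is finite. We
then write $Y(X)$ for the diagonal of $[k]\mapsto Y(X_k)$. There are natural
\emph{assembly maps} $X'\wedge Y(X)\to Y(X'\wedge X)$. We use three standard facts.
\begin{enumerate}
\item[(C1)] For a semiadditive $\infty$-category $\mathcal B$, the forgetful
functor $\Fun^\times(\mathcal B,\CMon)\to\Fun^\times(\mathcal B,\Spc)$ is an
equivalence \cite[Corollary~2.5]{GGN}. Thus mapping spaces in $\mathcal B$ are
commutative monoids, and transformations between product preserving functors on
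$\mathcal B$ are monoid maps in a unique way.
\item[(C2)] The free commutative monoid on a space $Z$ is
$\Fr Z=\coprod_n (Z^n)_{h\Sigma_n}$ \cite[Example~3.1.3.14]{HA}. For a groupoid
$\Gg$, this is the groupoid of finite sets with a map to $\Gg$, under disjoint
union.
\item[(C3)] The left adjoint $(-)^\spe$ of $\Omega^\infty\colon\Sp\to\CMon$ sends a
special $\Gamma$-space $Y$ to \emph{Segal's spectrum} $n\mapsto Y(S^n)$, and the
unit is the map from level $0$. This spectrum is an $\Omega$-spectrum above
level $0$, and also at level $0$ if $Y(1^+)$ is connected \cite{Seg,BF}. The Kan
condition is not needed here.
\end{enumerate}

\subsection{Spans and free commutative monoids}
A functor between finite groupoids is faithful if and only if its homotopy fibers
are equivalent to finite sets. Such functors are stable under pullback, so we can
apply Barwick's construction \cite[Definition~5.7]{Bar}.

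\begin{defi}
The $\infty$-category $\Agl$ has the finite groupoids as objects. The space
$\maps_{\Agl}(\Gg,\Hh)$ is the space of spans $\Gg\leftarrow\Xx\to\Hh$ of finite
groupoids with $\Xx\to\Hh$ faithful. Composition is by homotopy pullback.
\end{defi}

A span into or out of a disjoint union is the same as a pair of spans. So $\Agl$
is semiadditive, and the addition on its mapping spaces is disjoint union. By
(C1) we obtain a functor
\[
\Psi=\maps_{\Agl}(-,*)\colon(\Agl)^\op\to\CMon .
\]
Let $\Aa\subset\CMon$ be the full subcategory of free commutative monoids on
finite groupoids.

\begin{prop}\label{prop:Psi}
The functor $\Psi$ is an equivalence $(\Agl)^\op\simeq\Aa$.
\end{prop}
\begin{proof}
A span $\Gg\leftarrow\Xx\to *$ with faithful right leg is a finite set with a map
to $\Gg$. By (C2), $\Psi(\Gg)$ is therefore free on the map $\Gg\to\Psi(\Gg)$ given
by the spans with $\Xx=*$. As composition is by pullback, the map
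\[
\maps_{\Agl}(\Gg,\Hh)\to\maps_{\CMon}(\Psi\Hh,\Psi\Gg)\simeq\maps(\Hh,\Psi\Gg)
\]
sends $\Gg\leftarrow\Xx\to\Hh$ to the family of homotopy fibers
$h\mapsto(\Xx_h\to\Gg)$. It is thus obtained from the straightening equivalence
$\Spc_{/\Gg\times\Hh}\simeq\Fun(\Hh,\Spc_{/\Gg})$ by passing to cores and to those
objects for which each $\Xx_h$ is a finite set. Hence it is an equivalence.
\end{proof}

\section{From commutative monoids to global spectra}\label{sec:K}
We now construct the functor $\K$ and compute the fixed points of its values.

\subsection{A reminder on global spectra}
A symmetric spectrum $X$ of simplicial sets has a value $X(A)$ at each finite set
$A$, and structure maps $X(A)\wedge S^B\to X(A\amalg B)$. Here $S^B$ is the
$B$-fold smash power of $\Delta^1/\partial\Delta^1$. A map $f$ is a \emph{level
equivalence} (\emph{level fibration}) if $f(A)^H$ is a weak equivalence (Kan
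fibration) for all finite groups $H$ and finite faithful $H$-sets $A$. We call $X$
a \emph{global $\Omega$-spectrum} if
\[
X(A)\to\Omega^BX(A\amalg B)
\]
is an $H$-equivalence for all such $H$ and $A$ and all finite $H$-sets $B$. We
call it a \emph{positive} global $\Omega$-spectrum if this holds whenever
$A\neq\emptyset$.

Fix a \emph{complete $H$-set universe} $\Uu$, that is, a countable $H$-set into
which every finite $H$-set embeds. The \emph{na\"ive homotopy groups} of $X$ are
\[
\tilde\pi^H_{k-n}(X)=\colim_{B\subset\Uu}\,[S^B\wedge S^k,X(B\amalg n)]^H_* ,
\]
where $B$ runs through the finite $H$-subsets, $k,n\ge0$, and one of $k,n$ is zero.

\begin{thm}[Hausmann]\label{thm:hausmann}
\leavevmode
\begin{enumerate}
\item The level equivalences and level fibrations form a simplicial model
structure. It has a stable left Bousfield localization whose fibrant objects are
the level fibrant global $\Omega$-spectra.
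\item A map inducing isomorphisms on $\tilde\pi^H_*$ for all finite $H$ is a weak
equivalence in this localization.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) see \cite[Proposition~2.5, Theorem~2.17 and Proposition~4.6]{Hau19}. The
weak equivalences are defined there as the maps that are $H$-stable equivalences
for all $H$, so (2) is \cite[Theorem~3.36]{Hau17}.
\end{proof}

These weak equivalences are the \emph{global equivalences}, and $\Spgl$ is the
resulting $\infty$-category. Quotients by levelwise injections and sequential
unions commute with fixed points. They therefore compute homotopy colimits for the
level model structure, and hence colimits in $\Spgl$.

A functor $Z$ from finite sets and injections to simplicial sets has a suspension
spectrum $(\Sigma^\bullet_+Z)(B)=Z(B)_+\wedge S^B$. For a finite group $G$ and a
non-empty finite faithful $G$-set $A$ we put
\[
P_{G,A}=\Sigma^\bullet_+\big(\Inj(A,-)/G\big).
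\]
Maps $P_{G,A}\to X$ correspond to based $G$-maps $S^A\to X(A)$. In particular,
$P_{G,A}$ is cofibrant.

\begin{lemma}\label{lem:gen}
\leavevmode
\begin{enumerate}
\item If $X$ is a positive global $\Omega$-spectrum, then $\hom(P_{G,A},X)$ is the
$\Omega$-spectrum $n\mapsto(\Omega^AX(A\amalg n))^G$.
\item Every $G$-embedding $A\to A'$ induces a global equivalence
$P_{G,A'}\to P_{G,A}$.
\item The objects $P_{G,A}$ are compact generators of $\Spgl$.
\end{enumerate}
\end{lemma}
We call $\hom(P_{G,A},X)$ the \emph{$G$-fixed point spectrum} of $X\in\Spgl$.
\begin{proof}
If $X$ is fibrant, then its shifts $\sh^nX=X(-\amalg n)$ are fibrant and form
successive deloopings of $X$. This proves (1) for fibrant $X$, and (2) follows from
the definition of a global $\Omega$-spectrum. If $X$ is a positive global
$\Omega$-spectrum, we may assume that it is level fibrant. Then $\Omega\,\sh X$ is
fibrant, and $X\to\Omega\,\sh X$ is an equivariant equivalence at all non-empty
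sets. It is a global equivalence by Theorem~\ref{thm:hausmann}(2), which proves (1).

Filtered colimits preserve fibrant objects and level equivalences, and they commute
with the formula in (1). So $P_{G,A}$ is compact. For fibrant $X$ the homotopy
groups of $\hom(P_{G,A},X)$ are the groups $\tilde\pi_*^G(X)$. If these vanish for
all $G$, then $X\simeq0$ by Theorem~\ref{thm:hausmann}(2).
\end{proof}

\subsection{The functor \texorpdfstring{$\K$}{K}}
\begin{constr}\label{constr:K}
For a finite set $A$, let $E_A$ be the indiscrete groupoid on the set of linear
orders of $A$. It is contractible, carries a free $\Sigma_A$-action, and is
contravariant in injections by restriction of orders. For a $\Gamma$-space $Y$ we
define $\Gamma$-spaces $Y_A$ and a symmetric spectrum $\K(Y)$ by
\[
Y_A(S)=\Map(E_A,Y(S)),\qquad \K(Y)(A)=Y_A(S^A).
\]
The group $\Sigma_A$ acts through both $E_A$ and $S^A$. The structure maps are
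\[
Y_A(S^A)\wedge S^B\to Y_A(S^{A\amalg B})\to Y_{A\amalg B}(S^{A\amalg B}).
\]
\end{constr}

Let $H$ act faithfully on $A$, let $L\le H$, and let $S$ be a finite pointed
$H$-set. As $E_A$ is free and contractible, $Y_A(S)^L$ is the space of homotopy
fixed points $Y(S)^{hL}$. Moreover, diagonals of bisimplicial sets preserve weak
equivalences, fixed points and finite products. So $\K$ sends levelwise weak
equivalences to level equivalences, and it induces a functor
$\K\colon\CMon\to\Spgl$. For the same reasons, the following maps are
$H$-equivalences for all pointed $H$-simplicial sets $X,X'$ of finite type, all
finite $H$-sets $B,T$, and all special $Y$:
\begin{gather}
Y_A(X)\to Y_{A\amalg B}(X),\label{eq:indep}\\
Y_A(X\vee X')\to Y_A(X)\times Y_A(X'),\label{eq:wedge}\\
Y_A(T_+\wedge X)\to\textstyle\prod_TY_A(X).\label{eq:wirth}
\end{gather}
Indeed, in each simplicial degree they arise by applying $\Map(E_A,-)$ to an
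$H$-map that is an underlying weak equivalence, or by restricting along an
equivalence of free $H$-spaces.

\begin{prop}\label{prop:deloop}
Let $Y$ be special, let $A$ and $B$ be finite $H$-sets with $A$ faithful, and let
$X$ be a pointed $H$-simplicial set of finite type with only one vertex. Then the
adjoint assembly map $Y_A(X)\to\Omega^BY_A(S^B\wedge X)$ is an $H$-equivalence.
\end{prop}
\begin{proof}
For any $X$ of finite type, let $\FF(X)$ be the sequential spectrum
$n\mapsto Y_A(X\wedge S^n)$ with its $H$-action. For $L\le H$, the fixed points
$\FF(X)^L$ form Segal's spectrum of the special $\Gamma$-space
$S\mapsto Y_A(X\wedge S)^L$. If $X$ has only one vertex, then $Y_A(X)^L$ is
connected, so it is the infinite loop space of $\FF(X)^L$. The same holds for
$S^B\wedge X$. It therefore suffices to show that
\[
\alpha_X\colon\FF(X)^H\to\big(\Omega^B\FF(S^B\wedge X)\big)^H
\]
is an equivalence of spectra for all $H$ and all $X$ of finite type. We argue by
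induction on $|H|$.

The functor $X\mapsto\FF(X)^L$ sends wedges to sums by \eqref{eq:wedge}, and
$\FF(X)^L$ is the realization of $[k]\mapsto\FF(X_k)^L$. Inclusions of pointed
$H$-sets split, so this functor also preserves cofiber sequences. The target of
$\alpha_X$ has the same three properties, since the cells of $S^B$ build it from
finitely many shifts of the spectra $\FF(S^B\wedge X)^L$. By assembly, both
functors preserve simplicial homotopies.

\emph{Suppose first that $X^H=*$.} Each $X_k$ is then a wedge of orbits $H/L_+$
with $L\neq H$, so we may assume $X=H/L_+$. Now \eqref{eq:wirth} identifies
$\alpha_X$ with the map $\alpha_{S^0}$ for the group $L$. This is an equivalence by
induction.

\emph{Now let $X$ be arbitrary.} Let $T$ be the disjoint union of the orbits $H/L$
with $L\ne H$, and let $\tilde E$ be the mapping cone of $ET_+\to S^0$. The first
case applies to $ET_+\wedge X$, so it remains to treat $\tilde E\wedge X$. Put
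$\tF(X')=\FF(\tilde E\wedge X')$. We note:
\begin{enumerate}
\item[(a)] $\tF(X')^L\simeq0$ for all $X'$ and all $L\neq H$, because $T$ has an
$L$-fixed point and so $ET$ is simplicially $L$-contractible.
\item[(b)] $\tF(X')^H\simeq0$ if $(X')^H=*$. As before it is enough to consider
$X'=H/L_+$, where this follows from \eqref{eq:wirth} and (a).
\end{enumerate}
Write $S^d=(S^B)^H$ and consider the commutative square
\[
\begin{array}{ccc}
\tF(X)^H&\xrightarrow{\ \alpha_{\tilde E\wedge X}\ }&
\big(\Omega^B\tF(S^B\wedge X)\big)^H\\[2pt]
\big\downarrow&&\big\downarrow\\[4pt]
\Omega^d\,\tF(S^d\wedge X)^H&\longrightarrow&\Omega^d\,\tF(S^B\wedge X)^H .
\end{array}
\]
The left map is an equivalence, since $\tF(-)^H$ preserves wedges and realizations
and hence suspensions. The right map restricts to $S^d$. It is an equivalence by
(a), since the cells of $S^B$ outside $S^d$ have proper isotropy. The bottom map is
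an equivalence by (b), applied to $(S^B/S^d)\wedge X$. So the top map is an
equivalence.
\end{proof}

Let $A$ be a non-empty finite faithful $G$-set. Then $\Gg=E_A/G$ is a finite
groupoid equivalent to $BG$, and assembly gives a natural map
\[
\gamma\colon\maps(\Gg,Y)=Y_A(1^+)^G\to\big(\Omega^A\K(Y)(A)\big)^G
\to\maps(P_{G,A},\K Y).
\]
Both ends preserve levelwise weak equivalences in $Y$, so $\gamma$ descends to a
transformation of functors on $\CMon$.

\begin{cor}\label{cor:fixed}
For $Y\in\CMon$, the map $\gamma$ induces an equivalence
$\maps(\Gg,Y)^\spe\simeq\hom(P_{G,A},\K Y)$. In particular, $\K$ preserves finite
products.
\end{cor}
\begin{proof}
The sphere $S^{A'}$ has only one vertex if $A'\neq\emptyset$. So $\K Y$ is a
positive global $\Omega$-spectrum by Proposition~\ref{prop:deloop} and
\eqref{eq:indep}. By Lemma~\ref{lem:gen}(1), the maps
\[
Y_A(S^n)^G\to\big(\Omega^AY_{A\amalg n}(S^A\wedge S^n)\big)^G
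\]
define a natural map from Segal's spectrum of $\Map(\Gg,Y(-))$ to
$\hom(P_{G,A},\K Y)$. It is $\gamma$ in level $0$. It is an equivalence in all other
levels, again by Proposition~\ref{prop:deloop} and \eqref{eq:indep}. This proves
the first claim, and the second follows by Lemma~\ref{lem:gen}(3).
\end{proof}

\section{Free commutative monoids and the generators}\label{sec:BPQ}
The goal of this section is the following Barratt--Priddy--Quillen theorem.

\begin{thm}\label{thm:BPQ}
Let $\Gg=E_A/G$ as above, and let $\iota\colon\Gg\to\Fr\Gg$ be the unit. Then
$\gamma(\iota)\colon P_{G,A}\to\K(\Fr\Gg)$ is a global equivalence.
\end{thm}

We will factor $\gamma(\iota)$ into two maps and treat them separately.

\subsection{The rank filtration}
\begin{constr}\label{constr:words}
Let $\Gg$ be any groupoid. For $S\in\Gamma$, let $Y(S)$ be the groupoid of words
$(s_1,g_1)\cdots(s_n,g_n)$ with $n\ge0$, $s_i\in S^\circ$ and $g_i\in\Gg$. A morphism
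to a word $(s'_1,g'_1)\cdots(s'_n,g'_n)$ consists of a permutation $\sigma$ with
$s'_{\sigma(i)}=s_i$ and morphisms $g_i\to g'_{\sigma(i)}$. A based map acts on the
$s_i$ and deletes the letters that it sends to the basepoint. This is the special
$\Gamma$-space of finite sets over $\Gg$, so it models $\Fr\Gg$.

Let $Y^n\subset Y$ consist of the words of length at most $n$. Then
$Y^1(S)=S\wedge\Gg_+$. Let $W_n\subset Y(n^+)$ consist of the words in which each of
$1,\dots,n$ occurs exactly once; it has a free $\Sigma_n$-action. As
$S^{\times n}=\Gamma(n^+,S)$, we get a natural map
$(W_n)_+\wedge_{\Sigma_n}S^{\times n}\to Y^n(S)$. It identifies
$W_n\times_{\Sigma_n}(S^\circ)^{n}$ with the words of length exactly $n$.

Let $E$ be a contractible simplicial set. Then $\Map(E,-)$ commutes with disjoint
unions and, by covering theory, with quotients by free actions. So $\Map(E,Y(S))$ is
the union of the $\Map(E,Y^n(S))$, and the following holds naturally in $E$ and $S$:
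\begin{equation}\label{eq:attach}
\parbox{.82\textwidth}{$\Map(E,Y^n(S))$ arises from $\Map(E,Y^{n-1}(S))$ by attaching
$\Map(E,W_n)_+\wedge_{\Sigma_n}S^{\times n}$ along the tuples that contain the
basepoint.}
\end{equation}
\end{constr}

In particular $\K(Y^1)=\Sigma^\bullet_+b\Gg$, where $b\Gg(B)=\Map(E_B,\Gg)$. For
$\Gg=E_A/G$, the map $\gamma(\iota)$ is by definition the composite
\begin{equation}\label{eq:factor}
P_{G,A}\to\Sigma^\bullet_+b\Gg=\K(Y^1)\hookrightarrow\K(Y),
\end{equation}
where the first map sends $[i\colon A\to B]$ to $E_B\xrightarrow{i^*}E_A\to\Gg$.

\begin{lemma}\label{lem:rank}
The inclusion $\K(Y^1)\to\K(Y)$ is a global equivalence.
\end{lemma}
\begin{proof}
It suffices to show for $n\ge2$ that the na\"ive homotopy groups of
$C=\K(Y^n)/\K(Y^{n-1})$ vanish. By \eqref{eq:attach},
\[
C(B)=\Map(E_B,W_n)_+\wedge_{\Sigma_n}(S^B)^{\wedge n}.
\]
If $B$ is an $H$-set, this realizes to the Thom space of an $H$-vector bundle over
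$\Map(E_B,W_n)/\Sigma_n$. The fiber over a point fixed by $L\le H$ is the permutation
representation $\mathbb R^{B\times T}$ for some $L$-set $T$ with $n$ elements. So
$C(B)^L$ is the Thom space of a bundle whose ranks have the form $|(B\times T)/L|$.

Suppose that $B$ contains $m$ free $H$-orbits, and hence at least $m$ free
$L$-orbits. The projection $(B\times T)/L\to B/L$ is surjective, and each free orbit
has $n\ge2$ preimages. Hence
\[
|(B\times T)/L|\ge|B/L|+m ,
\]
and $C(B)^L$ is $(|B/L|+m-1)$-connected. On the other hand, $(S^B\wedge S^k)^L$ has
dimension $|B/L|+k$. If $m>k$, every based $H$-map $S^B\wedge S^k\to C(B)$ is
therefore null, by induction over cells. Adding fixed points to the argument of $C$
only raises the connectivity, which takes care of negative degrees. As such $B$ are
cofinal, $\tilde\pi^H_*(C)=0$.
\end{proof}

\subsection{Injective words}
\begin{rk}\label{rk:graph}
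Let $f$ be a map of $(H\times G)$-simplicial sets on which $G$ acts freely. The only
subgroups that can have fixed points are the graphs of homomorphisms
$\varphi\colon L\to G$ with $L\le H$. If $f$ is a weak equivalence on the fixed points
of all these graphs, then $|f|$ is an $(H\times G)$-homotopy equivalence by the
equivariant Whitehead theorem. In that case $|f/G|$ is an $H$-homotopy equivalence.
\end{rk}

\begin{lemma}\label{lem:words}
For $\Gg=E_A/G$, the map $P_{G,A}\to\Sigma^\bullet_+b\Gg$ is a global equivalence.
\end{lemma}
\begin{proof}
Let $D(B)\subset E\,\Inj(A,B)$ be generated by the simplices $(i_0,\dots,i_n)$ whose
entries have pairwise disjoint images. Put $D'(B)=\Map(E_B,E_A)$, which is an
indiscrete groupoid. The group $G$ acts freely on both, and $D'/G=b\Gg$ by covering
theory. The assignment $i\mapsto i^*$ defines a natural $G$-map $D\to D'$, and the map
in question factors as
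\[
P_{G,A}\to\Sigma^\bullet_+(D/G)\to\Sigma^\bullet_+(D'/G).
\]

The middle term is the realization of the semisimplicial spectrum
$[n]\mapsto P_{G,A\times[n]}$, and the first map is the inclusion of its $0$-skeleton.
All terms are cofibrant, and all face maps are global equivalences by
Lemma~\ref{lem:gen}(2). As the semisimplicial indexing category is weakly
contractible, the first map is a global equivalence.

We show that the second map is an isomorphism on $\tilde\pi^H_*$. Let $Z$ be $D/G$ or
$D'/G$. It sends injections to injections, and we write
$Z(\Uu)=\bigcup_{B\subset\Uu}Z(B)$. By compactness of spheres, we may replace $Z(B)$ by
$Z(\Uu)$ in the colimit defining $\tilde\pi^H_k(\Sigma^\bullet_+Z)$ for $k\ge0$. For
negative degrees the same holds with a universe $\Uu\amalg n$. So it is enough to
check that Remark~\ref{rk:graph} applies to $D(\Uu)\to D'(\Uu)$ for every complete
$H$-set universe $\Uu$.

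Let $\Lambda$ be the graph of $\varphi\colon L\to G$. The vertices of $D(\Uu)^\Lambda$
are the $L$-embeddings $\varphi^*A\to\Uu$. Given finitely many of them, there is a
further one disjoint from them all. So $D(\Uu)^\Lambda$ is non-empty and each finite
subcomplex lies in a cone, which makes it contractible. Then $D'(\Uu)^\Lambda$ is a
non-empty indiscrete groupoid, so it is contractible as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BPQ}]
Apply Lemmas~\ref{lem:words} and~\ref{lem:rank} to \eqref{eq:factor}.
\end{proof}

\section{The comparison}\label{sec:comparison}
We can now prove Theorem~\ref{thm:A}.

\begin{thm}\label{thm:main}
The functor
\[
R\colon\Spgl\to\Fun^\times(\Agl,\Sp),\qquad R(X)=\hom(\K\Psi(-),X),
\]
is an equivalence. The value of $R(X)$ at $BG$ is the $G$-fixed point spectrum of $X$.
\end{thm}
\begin{proof}
We identify $\Agl$ with $\Aa^\op$ by Proposition~\ref{prop:Psi}. Each $R(X)$ preserves
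finite products because $\K$ preserves finite sums. Theorem~\ref{thm:BPQ} gives the
second claim. Limits and colimits in $\Fun^\times(\Aa^\op,\Sp)$ are pointwise, so $R$
is conservative and preserves limits and colimits by Lemma~\ref{lem:gen}(3). It thus
has a left adjoint $Q$, and it suffices to show that the unit $\mathrm{id}\to RQ$ is
an equivalence.

For $a\in\Aa$ put $h_a=\maps(-,a)^\spe$. By (C1) and the Yoneda lemma, $h_a$
corepresents evaluation at $a$. These objects therefore generate
$\Fun^\times(\Aa^\op,\Sp)$, and we need only check the unit on them. We have
$Q(h_a)\simeq\K a$, and the value of the unit $h_a\to R\K a$ at $a'$ is the map
\begin{equation}\label{eq:unit}
\maps(a',a)^\spe\to\hom(\K a',\K a)
\end{equation}
induced by $\K$. By additivity we may assume that $a'=\Fr\Gg$ with $\Gg=E_A/G$.
Consider the transformation
\[
\maps(\Gg,Y)\simeq\maps(\Fr\Gg,Y)\xrightarrow{\ \K\ }\maps(\K\Fr\Gg,\K Y)
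\xrightarrow{\gamma(\iota)^*}\maps(P_{G,A},\K Y)
\]
of functors of $Y\in\CMon$. It sends the universal element $\iota$ to $\gamma(\iota)$,
so it agrees with $\gamma$ by the Yoneda lemma. By (C1) the two also agree as monoid
maps. Now $\gamma(\iota)$ is an equivalence by Theorem~\ref{thm:BPQ}, so
\eqref{eq:unit} is an equivalence by Corollary~\ref{cor:fixed}.
\end{proof}

\section{Ultra-commutative monoids}\label{sec:ucom}
This last section proves Theorem~\ref{thm:B}. It reuses Proposition~\ref{prop:Psi} and
the rank filtration.

\subsection{A reminder on global \texorpdfstring{$\Gamma$}{Gamma}-spaces}
Let $\Mm$ be the monoid of injections $\mathbb N\to\mathbb N$. A finite subgroup
$H\subset\Mm$ is \emph{universal} if it makes $\mathbb N$ a complete $H$-set universe.
Every finite group occurs in this way, and subgroups of universal subgroups are
universal. A \emph{global $\Gamma$-space} is a functor $X$ from $\Gamma$ to
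$E\Mm$-simplicial sets with $X(0^+)=*$. We use two simplicial combinatorial model
structures. In each, the weak equivalences and fibrations are detected by the
following fixed points, for all universal $H$:
\begin{itemize}
\item for $(E\Mm\times\Sigma_n)$-simplicial sets, those of the graphs of homomorphisms
$H\to\Sigma_n$ \cite[Corollary~1.2.34]{Len20};
\item for global $\Gamma$-spaces, the spaces $X(S)^H$ for finite pointed $H$-sets $S$
\cite[Theorem~2.2.24]{Len20}.
\end{itemize}
Let $\Cc$ be the $\infty$-category presented by the second one. We call $X$
\emph{special} if each $X(n^+)\to X(1^+)^n$ is a weak equivalence in the first one, and
we write $\Cc^{\mathrm{spc}}\subset\Cc$ for the full subcategory of special objects.
This is the $\infty$-category treated in \cite{Len22}. It is equivalent to Schwede's
ultra-commutative monoids, taken with respect to finite groups, by
\cite[Corollary~2.3.17]{Len20}.

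The functors $X\mapsto X(S)^H$ commute with filtered colimits, diagonals of simplicial
objects, and pushouts along injections. These constructions are therefore homotopical
and compute colimits in $\Cc$. Moreover, $X$ is special exactly when each $X(S)^H$ is,
via the Segal map, the product of the spaces $X(1^+)^L$ over the orbits $H/L$ of
$S^\circ$. It follows that $\Cc^{\mathrm{spc}}$ is an accessible localization of $\Cc$
which is closed under sifted colimits. On it, the functors $X\mapsto X(1^+)^H$ are
jointly conservative and preserve sifted colimits.

\subsection{The unstable comparison}
For a $\Gamma$-space $Y$ put $\Ggl(Y)=\Map(E\Mm,Y(-))$, where $E\Mm$ acts through right
multiplication. A universal subgroup $H$ acts freely on $E\Mm$, so
$\Ggl(Y)(S)^H=Y(S)^{hH}$. We thus get a functor
$\Ggl\colon\CMon\to\Cc^{\mathrm{spc}}$, with $\Ggl(Y)(1^+)^H=\maps(E\Mm/H,Y)$.

\begin{prop}\label{prop:unstable}
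Let $H_1,\dots,H_r$ be universal and let $\Gg=\coprod_iE\Mm/H_i$. Then $\Ggl(\Fr\Gg)$
corepresents the functor $X\mapsto\prod_iX(1^+)^{H_i}$ on $\Cc^{\mathrm{spc}}$. The
universal element is the unit $\Gg\to\Fr\Gg$.
\end{prop}
\begin{proof}
We use the model $Y$ of Construction~\ref{constr:words}. On $\Cc$ the functor is
corepresented by $S\mapsto S\wedge\Gg_+$, and the unit corresponds to the map
\[
S\wedge\Gg_+\to S\wedge\Map(E\Mm,\Gg)_+=\Ggl(Y^1)(S)
\]
adjoint to the action of $E\Mm$ on $\Gg$. This is a weak equivalence by
Remark~\ref{rk:graph}, applied to $E\Mm\to\Map(E\Mm,E\Mm)$ with the free right action
of each $H_i$. Indeed, both sides are indiscrete groupoids. They have fixed points for
the graph of any $\varphi\colon L\to H_i$ with $L$ universal, because
$\varphi^*\mathbb N$ embeds $L$-equivariantly into $\mathbb N$.

Call a map \emph{local} if it induces equivalences on maps into special objects. It
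remains to show that $\Ggl(Y^{n-1})\to\Ggl(Y^n)$ is local for $n\ge2$. Let
$T_n(S)=S^{\times n}$, and let $T_n^j\subset T_n$ consist of the tuples with at most $j$
entries in $S^\circ$. By \eqref{eq:attach} it suffices to prove that
\begin{equation}\label{eq:cell}
W_+\wedge_{\Sigma_n}T_n^{n-1}\to W_+\wedge_{\Sigma_n}T_n
\end{equation}
is local for every $(E\Mm\times\Sigma_n)$-simplicial set $W$ with free
$\Sigma_n$-action. We use induction on $n\ge2$.

First, $W_+\wedge_{\Sigma_n}T_n^1\to W_+\wedge_{\Sigma_n}T_n$ is local. To see this, we
may assume by Remark~\ref{rk:graph} that $W$ is cofibrant. Both sides are then
cofibrant, since $X\mapsto X(1^+)^n$ and $X\mapsto X(n^+)$ preserve acyclic fibrations.
Mapping into a fibrant special $X$ gives the map on equivariant maps out of $W$ that is
induced by $X(n^+)\to X(1^+)^n$. This is a weak equivalence.

Next let $2\le j<n$. The inclusion $T_n^{j-1}\to T_n^j$ attaches one copy of $T_j$
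along $T_j^{j-1}$ for each $j$-element subset of $\{1,\dots,n\}$. Applying
$W_+\wedge_{\Sigma_n}-$ to it thus gives a pushout of the map \eqref{eq:cell} for $j$
and $W/\Sigma_{n-j}$, which is local by induction. So \eqref{eq:cell} is local for $n$
by two-out-of-three.
\end{proof}

\begin{thm}\label{thm:ucom}
There is an equivalence $\Cc^{\mathrm{spc}}\simeq\Fun^\times(\Agl,\Spc)$.
\end{thm}
\begin{proof}
Every finite groupoid is equivalent to a groupoid $\Gg$ as in
Proposition~\ref{prop:unstable}. That proposition shows that
$\Ggl\colon\Aa\to\Cc^{\mathrm{spc}}$ preserves finite coproducts and takes compact
projective values. The functor is also fully faithful, since
\[
\maps(\Fr\Gg,Y)\to\maps(\Ggl\Fr\Gg,\Ggl Y)\simeq\maps(\Gg,Y)
\]
is restriction along the unit. By \cite[Propositions~5.5.8.15 and~5.5.8.22]{HTT} it
extends to a fully faithful left adjoint
$\Fun^\times(\Aa^\op,\Spc)\to\Cc^{\mathrm{spc}}$. The right adjoint records the spaces
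$X(1^+)^H$, so it is conservative. The adjunction is therefore an equivalence, and
$\Aa^\op\simeq\Agl$ by Proposition~\ref{prop:Psi}.
\end{proof}

\begin{thebibliography}{CMNN24}
\bibitem[Bar17]{Bar} C.~Barwick, \emph{Spectral Mackey functors and equivariant
algebraic $K$-theory (I)}, Adv. Math. \textbf{304} (2017), 646--727.
\bibitem[BE74]{BE} M.~G. Barratt and P.~J. Eccles, \emph{$\Gamma^+$-structures I: a free
group functor for stable homotopy theory}, Topology \textbf{13} (1974), 25--45.
\bibitem[BF78]{BF} A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of
$\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. \textbf{658},
Springer, 1978, 80--130.
\bibitem[CLL23]{CLL23} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Parametrized stability
and the universal property of global spectra}, arXiv:2301.08240.
\bibitem[CLL24]{CLL24} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{Parametrized (higher)
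semiadditivity and the universality of spans}, arXiv:2403.07676.
\bibitem[CMNN24]{CMNN} D.~Clausen, A.~Mathew, N.~Naumann and J.~Noel, \emph{Descent and
vanishing in chromatic algebraic $K$-theory via group actions on ring spectra}, Ann. Sci.
\'Ec. Norm. Sup\'er. \textbf{57} (2024).
\bibitem[Far79]{Far} F.~D. Farmer, \emph{Cellular homology for posets}, Math. Japon.
\textbf{23} (1978/79), 607--613.
\bibitem[GGN15]{GGN} D.~Gepner, M.~Groth and T.~Nikolaus, \emph{Universality of
multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015),
3107--3153.
\bibitem[GM24]{GM} B.~J. Guillou and J.~P. May, \emph{Models of $G$-spectra as presheaves
of spectra}, Algebr. Geom. Topol. \textbf{24} (2024).
\bibitem[Hau17]{Hau17} M.~Hausmann, \emph{$G$-symmetric spectra, semistability and the
multiplicative norm}, J. Pure Appl. Algebra \textbf{221} (2017), 2582--2632.
\bibitem[Hau19]{Hau19} M.~Hausmann, \emph{Symmetric spectra model global homotopy theory
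of finite groups}, Algebr. Geom. Topol. \textbf{19} (2019), 1413--1452.
\bibitem[HO20]{HO} M.~Hausmann and D.~Ostermayr, \emph{Filtrations of global equivariant
$K$-theory}, Math. Z. \textbf{295} (2020), 161--210.
\bibitem[Len20]{Len20} T.~Lenz, \emph{$G$-global homotopy theory and algebraic
$K$-theory}, Mem. Amer. Math. Soc.; arXiv:2012.12676.
\bibitem[Len22]{Len22} T.~Lenz, \emph{Global homotopy theory via spectral Mackey
functors}, arXiv:2202.07272.
\bibitem[Len25]{Len25} T.~Lenz, \emph{Mackey functors and classical equivariant
$K$-theory}, arXiv:2508.11525.
\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud.
\textbf{170}, Princeton University Press, 2009.
\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.
\bibitem[P\"ut25]{Put} P.~P\"utzst\"uck, \emph{Global Picard spectra and Borel
parametrized algebra}, arXiv:2503.04456.
\bibitem[Rog92]{Rog} J.~Rognes, \emph{A spectrum level rank filtration in algebraic
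$K$-theory}, Topology \textbf{31} (1992), 813--845.
\bibitem[Sch18]{Sch18} S.~Schwede, \emph{Global homotopy theory}, New Math. Monogr.
\textbf{34}, Cambridge University Press, 2018.
\bibitem[Sch22]{Sch22} S.~Schwede, \emph{Global algebraic $K$-theory}, J. Topol.
\textbf{15} (2022), 1325--1454.
\bibitem[Seg74]{Seg} G.~Segal, \emph{Categories and cohomology theories}, Topology
\textbf{13} (1974), 293--312.
\bibitem[Shi89]{Shi} K.~Shimakawa, \emph{Infinite loop $G$-spaces associated to monoidal
$G$-graded categories}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989), 239--262.
\end{thebibliography}
\end{document}
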